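\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
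\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title[Spectral projections in any dimension]{Exponential growth of spectral projections of complex anharmonic oscillators in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L=-\Delta+V$ in $L^2(\R^d)$, $d\geq1$, where $V$ is an accretive elliptic polynomial of degree $m$ whose imaginary part has degree $b>m/2-1$. Put $\tau=(b+1)/m-1/2$. For $b<m$ we prove that all but an arbitrarily small proportion of the eigenvalues in $|\la|\le R$ have Riesz projections of norm at least $\exp(cR^\tau)$, and that the partial sums of the spectral expansion obey the same bound for every large $R$. Hence the root vectors form no basis, brackets do not restore convergence, and Abel summation of order less than $\tau$ fails. For $b=m$ the two bounds hold under a generic condition on $V$; without any such condition, every large eigenvalue away from the real direction has an exponentially large projection. Nothing is assumed about multiplicities or separation of variables. The proofs combine (a) convexity of the condition number of an invariant subspace along a complex deformation of $L$ and (b) an uncertainty inequality for finite rank projections.
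\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The model for the operators considered here is
\begin{equation}\label{L.intro}
L=-\Delta+|x|^{2a}+\ii W(x)\quad\text{in } L^2(\R^d),\qquad a,d\in\N,
\end{equation}
where $W$ is a real polynomial of degree $b\le m:=2a$; the full class is described in Assumption~\ref{asm}. The operator $L$ is m-accretive and its resolvent is compact. We denote by $Q_\la$ the Riesz projection of an eigenvalue $\la$ and put
\begin{equation}\label{notation}
S_R=\sum_{|\la|\le R}Q_\la,\qquad N(R)=\rank S_R,\qquad
\nu=d\Big(\frac12+\frac1m\Big),\qquad \tau=\frac{b+1}{m}-\frac12 .
\end{equation}
If $b<m$, the root vectors of $L$ are complete and $N(R)\sim \mathrm{const}\cdot R^\nu$. Whether the expansions in these vectors converge depends on the norms of $Q_\la$ and $S_R$.

For $d=1$ the root vectors contain a Riesz basis if $b<a-1$, see \cite[Thm.~6.4]{MS19}. In the range $a-1<b<2a$, B.~Mityagin and P.~Siegl \cite{MS26a} proved that for small $\gamma>0$
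\begin{equation}\label{MS.result}
\limsup_{n\to\infty}\frac{\|Q_{\la_n}\|}{\exp(\gamma n^\sigma)}=\infty,\qquad \sigma=\frac{b+1-a}{a+1},
\end{equation}
and they conjectured that $\limsup$ can be replaced by $\lim$. Their method develops an argument of E.~B.~Davies \cite{Dav00}. For several special one-dimensional potentials the asymptotics of $\|Q_{\la_n}\|$ are known, see \cite{DK04,Hen14a,Hen14b,MSV17}.

For $d\ge2$ there are results of J.~Viola on quadratic operators \cite{Vio13} and, in the positive direction, the Riesz property for $L^r$-perturbations of the harmonic oscillator \cite{MS26b}. For a general non-separable $L$ neither the individual eigenvalues nor their multiplicities are known. Pseudomodes \cite{Dav99,DSZ04} show in many cases that the resolvent is large, but this alone says nothing about $Q_\la$. Indeed, let $J_k$ be the nilpotent Jordan block of size $k$. The resolvent of $\bigoplus_k(k+J_k)$ has norm at least $2^k$ at the point $k+\frac12$, although the root vectors contain an orthonormal basis. In \cite{MS26a} such behavior is excluded by the eventual simplicity of the eigenvalues, which is a one-dimensional fact.

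We show that exponential growth occurs in every dimension and for almost all eigenvalues. Let $m/2-1<b<m$. Our first main result, Theorem~\ref{thm:most}, states that for every $\eta>0$ there is $c>0$ such that
\begin{equation}\label{most}
\sum_{\substack{|\la|\le R\\ \|Q_\la\|\le \exp(cR^\tau)}}\rank Q_\la\ \le\ \eta R^\nu\qquad\text{for all large } R.
\end{equation}
In terms of the index $n=N(R)$ we have $R^\tau\asymp n^{\sigma/d}$. Thus \eqref{most} is the conjectured lower bound in dimension $d$, up to an exceptional set of arbitrarily small density. For $d\geq2$ the exceptional set cannot be removed, see Subsection~\ref{ssec:sharp}.

Large terms of a series may still cancel when they are grouped. Our second main result, Theorem~\ref{thm:cuts}, shows that here they do not:
\begin{equation}\label{sums}
\|S_R\|\ge\exp(cR^\tau)\qquad\text{for \emph{all} large } R.
\end{equation}
The bound persists however the eigenvalues near the circle $|\la|=R$ are divided. Consequently $L$ has no basis of root vectors, and its expansions diverge for every placement of brackets and for every Abel method of order $\alpha<\tau$, see Corollary~\ref{cor:basis}. The condition $b>m/2-1$ cannot be relaxed.

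The case $b=m$ includes $-\Delta+\ii|x|^{2a}$ and its non-homogeneous, non-radial relatives. Here we prove that for every $\eta>0$ there is $c>0$ such that
\begin{equation}\label{every}
\|Q_\la\|\ge\exp(c|\la|^\tau)\qquad\text{for \emph{every} large eigenvalue with } |\Im\la|\ge\eta|\la|.
\end{equation}
This covers all large eigenvalues if the leading part of $\Im V$ is definite. Moreover, \eqref{most} remains true, and so does \eqref{sums} under a generic condition, see Corollary~\ref{cor:top}.

Our method uses neither pseudomodes nor lower bounds on the resolvent. Let $\Pi$ be a finite rank projection commuting with $L$, and let $\Theta(\Pi)$ be twice the sum of the logarithms of its non-zero singular values. We put $Z=(1+L/R)^{-1}$ and conjugate $\Pi$ by $e^{sK}$, where $K$ is a multiple of the principal part of $[Z,Z^*]$. Then $\Theta$ becomes a non-negative convex function of $s$. Let $E_s$ be the orthogonal projection onto the deformed range of $\Pi$. The first derivative of $\Theta$ controls the commutator of $E_s$ with the imaginary part of the deformed $Z$, and the second derivative controls the commutator of $E_s$ with $K$. If $\Theta(\Pi)$ were small, both commutators would be small at some $s<0$. But these two operators do not commute with each other. Their commutator is governed by the Poisson bracket
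\begin{equation}\label{bracket}
\{W,\ \xi\cdot\nabla W\}=-|\nabla W|^2,
\end{equation}
and an uncertainty inequality gives a contradiction. The argument works with invariant subspaces, so Jordan blocks and clusters of eigenvalues play no role.

Several ingredients come from elsewhere. The convexity is that of G.~Kempf and L.~Ness \cite{KN79}, and the trace identity for self-commutators is familiar from the Berger--Shaw theorem \cite{BS73}. Conjugation along a self-commutator is akin to the double bracket flow \cite{Bro91}. Complex deformations of phase space were used by A.~Melin and J.~Sj\"ostrand \cite{MeS02} to estimate determinants. The norms in Appendix~\ref{app} are taken from quantum normal form theory \cite{BGP99}. As far as we know, the combination of these ideas to bound spectral projections from below is new.

Section~\ref{sec:prelim} contains elementary facts on finite rank projections and the semiclassical setting. The deformation is introduced in Section~\ref{sec:def}, where Proposition~\ref{prop:key} is the key step. Sections~\ref{sec:sub} and \ref{sec:top} treat the cases $b<m$ and $b=m$. Section~\ref{sec:rem} discusses sharpness and open questions, and Appendix~\ref{app} proves the one estimate which needs analyticity.

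\section{Preliminaries}\label{sec:prelim}

\subsection{Finite rank projections}
A projection is a bounded idempotent, $\|\cdot\|_2$ is the Hilbert--Schmidt norm, and $E^\perp=I-E$. Let $\Pi$ be a projection of finite rank $n\ge1$ in a Hilbert space, with non-zero singular values $\mathfrak s_1,\dots,\mathfrak s_n$. We denote by $E$ and $F$ the \emph{orthogonal} projections onto $\Ran\Pi$ and $\Ran\Pi^*$, and we put
\[
\Theta(\Pi)=\sum_{j=1}^n\log \mathfrak s_j^2 .
\]

\begin{lemma}\label{lem:Theta}
\begin{enumerate}[\upshape (i), wide]
\item We have
\begin{equation}\label{Theta.ub}
0\le\Theta(\Pi)\le 2n\log\|\Pi\|,\qquad \Theta(\Pi)\le\tfrac12\|E-F\|_2^2\,(1+2\log\|\Pi\|).
\end{equation}
\item Let $K$ be bounded and self-adjoint, let $\Pi_s=e^{sK}\Pi e^{-sK}$, $s\in\R$, and let $E_s,F_s$ correspond to $\Pi_s$. Then
\begin{equation}\label{Theta.der}
\frac{\dd}{\dd s}\Theta(\Pi_s)=2\tr\big((E_s-F_s)K\big),\qquad
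\frac{\dd^2}{\dd s^2}\Theta(\Pi_s)=2\|[E_s,K]\|_2^2+2\|[F_s,K]\|_2^2 .
\end{equation}
\item If a bounded operator $T$ commutes with $\Pi$, then
\begin{gather}
\tr\big((E-F)[T,T^*]\big)=\|[E,T]\|_2^2+\|[F,T]\|_2^2,\label{selfcomm}\\
\|[E,T]\|_2^2=2\|[E,\Re T]\|_2^2=2\|[E,\Im T]\|_2^2.\label{ReIm}
\end{gather}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $\Pi F=\Pi$, the map $\Pi:\Ran F\to\Ran E$ is the inverse of $F:\Ran E\to\Ran F$. Hence $1\le \mathfrak s_j\le\|\Pi\|$ and
\[
\|E-F\|_2^2=2n-2\|FE\|_2^2=2\sum_j(1-\mathfrak s_j^{-2}).
\]
It remains to use $\log u\le(1-u^{-1})(1+\log u)$ for $u\ge1$.

(ii) Write $\Pi=\Phi\Psi^*$ with injective maps $\Phi,\Psi$ defined on $\C^n$, and put $\Phi_s=e^{sK}\Phi$, $\Psi_s=e^{-sK}\Psi$. Then
\[
\Theta(\Pi_s)=\log\det\Phi_s^*\Phi_s+\log\det\Psi_s^*\Psi_s,\qquad E_s=\Phi_s(\Phi_s^*\Phi_s)^{-1}\Phi_s^* .
\]
The derivative of the first logarithm is $2\tr(E_sK)$. The derivative of $E_s$ is $E_s^\perp KE_s+E_sKE_s^\perp$, so that of $\tr(E_sK)$ is $2\|E_s^\perp KE_s\|_2^2=\|[E_s,K]\|_2^2$. For the second logarithm, replace $K$ by $-K$.

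(iii) We have $E^\perp TE=0$. Therefore
\[
\tr(E[T,T^*])=\|ET\|_2^2-\|ETE\|_2^2=\|ETE^\perp\|_2^2=\|[E,T]\|_2^2 .
\]
The same identity for $F$ and $T^*$ gives \eqref{selfcomm}. Finally, $ETE^\perp=2E(\Re T)E^\perp=2\ii E(\Im T)E^\perp$, which gives \eqref{ReIm}.
\end{proof}

The next inequality is Robertson's uncertainty relation for a Slater determinant.

\begin{lemma}\label{lem:unc}
If $E$ is an orthogonal projection of finite rank and $B_1,B_2$ are bounded, then
\begin{equation}\label{unc}
|\tr(E[B_1,B_2])|\le\|[E,B_1]\|_2\,\|[E,B_2]\|_2 .
\end{equation}
\end{lemma}

\begin{proof}
Since $\tr[EB_1E,EB_2E]=0$, the trace equals $\tr(EB_1E^\perp B_2E)-\tr(EB_2E^\perp B_1E)$. Apply the Cauchy--Schwarz inequality.
\end{proof}

We call an orthonormal sequence $\{\phi_j\}$ a \emph{Schur sequence} for $T$, with diagonal $\{t_j\}$, if $(T-t_j)\phi_j\in\operatorname{span}\{\phi_k:k<j\}$ for all $j$.

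\begin{lemma}\label{lem:Schur}
Let $T=M+D$, where $M$ and $D$ are bounded and $M=M^*$. Then every Schur sequence for $T$ satisfies
\[
\|(M-t_j)\phi_j\|\le 2\|D\phi_j\|+\|D^*\phi_j\| .
\]
\end{lemma}

\begin{proof}
The vector $v=(T^*-\overline{t_j})\phi_j$ is orthogonal to $\phi_1,\dots,\phi_j$, and hence to $u=(T-t_j)\phi_j$. The difference $u-v$ is the component of $(D-D^*)\phi_j$ orthogonal to $\phi_j$. So $\|u\|\le\|u-v\|\le\|(D-D^*)\phi_j\|$. Finally, $(M-t_j)\phi_j=u-D\phi_j$.
\end{proof}

\subsection{Schr\"odinger operators and the semiclassical scaling}
The following is assumed throughout.

\begin{assumption}\label{asm}
$V$ is a complex polynomial on $\R^d$ of degree $m\ge2$ with $\Re V\ge0$, and its homogeneous part $V_m$ of degree $m$ has no zeros in $\R^d\setminus\{0\}$. The polynomial $W=\Im V$ has degree $b>m/2-1$; its homogeneous part of degree $b$ is denoted by $W_b$.
\end{assumption}

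The operator
\[
L=-\Delta+V,\qquad \Dom L=\{f\in H^2(\R^d):|x|^mf\in L^2(\R^d)\},
\]
is m-accretive with compact resolvent. The Schwartz space is a core, and the graph norm is equivalent to $\|\Delta f\|+\||x|^mf\|+\|f\|$; see \cite{BST17}. If $b<m$, then $V_m>0$ away from the origin, and the root vectors of $L$ and of $L^*$ are complete by Keldysh's theorem \cite[Chap.~V]{GK69}. We say that a projection commutes with $L$ if it commutes with the resolvent. The numbers $\nu$ and $\tau>0$ are as in \eqref{notation}.

For a large parameter $R$ we put
\begin{equation}\label{param}
h=R^{-\frac12-\frac1m},\qquad \eps=R^{\frac bm-1},\qquad \hbar=\frac h\eps=R^{-\tau}.
\end{equation}
Notice that $h^{-d}=R^\nu$. We have $\eps\to0$ if $b<m$, and $\eps=1$ if $b=m$. Let $\Op$ be the Weyl quantization with Planck constant $h$. A unitary dilation transforms $L/R$ into
\begin{gather*}
P=\Op(p),\qquad p=p_0+\ii\eps w,\\
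p_0=|\xi|^2+R^{-1}\Re V(R^{\frac1m}x),\qquad w=R^{-\frac bm}W(R^{\frac1m}x).
\end{gather*}
Projections keep their names after this dilation. We also put
\[
A=\Op(p_0),\qquad Z=(1+P)^{-1},\qquad \beta=\{p_0,w\}=2\xi\cdot\nabla w,
\]
where $\{f,g\}=\partial_\xi f\cdot\partial_xg-\partial_xf\cdot\partial_\xi g$. A superscript $\infty$ denotes the limit of a symbol as $R\to\infty$. Thus $p^\infty=|\xi|^2+V_m$ and $w^\infty=W_b$.

Let $\omega=1+|\xi|^2+|x|^m$. Since $\Re V_m\ge0$ and $|p-p^\infty|\le CR^{-1/m}\omega$, we have $|1+p|\ge c\,\omega$ for large $R$. A symbol has \emph{order} $k$ if each of its derivatives is bounded by a constant multiple of $\omega^k$, uniformly in all parameters. The notation $B=\cO_k(\alpha)$ means that $B=\alpha\Op(f)$ with $f$ of order $k$. We use the following standard facts, see \cite[Chap.~7--9]{DS99} or \cite{Zwo12}.
\begin{enumerate}[(C1)]
\item If $f_1,f_2$ have orders $k_1,k_2$, then $\Op(f_1)\Op(f_2)=\Op(f_1f_2)+\cO_{k_1+k_2}(h)$ and
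\[
[\Op(f_1),\Op(f_2)]=-\ii h\Op(\{f_1,f_2\})+\cO_{k_1+k_2}(h^2).
\]
\item If $B=\cO_0(1)$, then $\|B\|\le C$. If $B=\cO_{-d}(1)$, then $\|B\|_2^2\le Ch^{-d}$.
\item If $f$ has order $1$ and $|f|\ge c\,\omega$, then $\Op(f)^{-1}=\Op(1/f)+\cO_{-1}(h)$ for small $h$.
\item Let $b<m$ and $r>0$. If $f$ has order $0$ and converges locally uniformly to $f^\infty$, then
\[
(2\pi h)^d\tr\big(\one(A\le r)\Op(f)\big)\to\int_{p_0^\infty\le r}f^\infty\,\dd x\,\dd\xi .
\]
\end{enumerate}
Here $\one(\cdot)$ denotes a spectral projection of a self-adjoint operator.

For $b<m$ we also need the Weyl law with sharp remainder for the real operator $-\Delta+\Re V$, see \cite{HR82,Tam82}. In our scaling it reads
\[
\tr\one(A\le r)=(2\pi h)^{-d}\vol\{p_0\le r\}+\cO(h^{1-d}),
\]
uniformly for $r$ in compact subsets of $(0,\infty)$. Since $1$ is a regular value of $p_0^\infty$, it follows that for any fixed $u_1$
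\begin{equation}\label{window}
\tr\one(|A-1|\le u)\le Cuh^{-d},\qquad h\le u\le u_1 .
\end{equation}

Finally, let $b\le m$. The sum of $|1+\la/R|^{-2d}$ over all eigenvalues, with multiplicities, is at most $\|Z^d\|_2^2$. Hence (C2) and (C3) give
\begin{equation}\label{N.ub}
N(R)\le CR^\nu .
\end{equation}

\section{A complex deformation of $L$}\label{sec:def}

Constants below depend on $V$. They do not depend on $R$, on the projections involved, or on the parameters $s$ and $\delta$. The number $R$ is always large.

\subsection{The deformed resolvent}
We define
\begin{equation}\label{symbols}
z=\frac1{1+p},\qquad y=-|z|^2w,\qquad g=-2|z|^4\beta,\qquad G=\Op(g),\qquad K=\hbar^{-1}G .
\end{equation}
The symbols $z$, $y$, $g$ have negative order, and $G$ is bounded and self-adjoint. Although $e^{sK}$ is exponentially large, conjugation by it changes $P$ very little.

\begin{lemma}\label{lem:conj}
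There is $s_0>0$ such that for $|s|\le s_0$ the operator $e^{sK}$ preserves $\Dom P$ and
\[
P_s:=e^{sK}Pe^{-sK}=P+\cO_0(\eps|s|).
\]
\end{lemma}

The proof is given in Appendix~\ref{app}. We write
\[
Z_s=(1+P_s)^{-1}=e^{sK}Ze^{-sK}=X_s+\ii\eps Y_s
\]
with self-adjoint $X_s$ and $Y_s$.

\begin{lemma}\label{lem:Zs}
After decreasing $s_0$, we have for $|s|\le s_0$
\begin{gather}
Z_s=\Op(z)+\cO_{-1}(|s|+h),\qquad Y_s=\Op(y)+\cO_0(|s|+h),\label{Zs}\\
[Z_s,Z_s^*]=\eps h\,(G+J_s),\qquad J_s=\cO_0(|s|+h).\label{ZZ}
\end{gather}
If $b<m$, then also
\begin{equation}\label{ZA}
Z_s=(1+A)^{-1}+\cO_{-1}(\eps).
\end{equation}
\end{lemma}

\begin{proof}
The formula for $Z_s$ follows from Lemma~\ref{lem:conj} and (C3). The formula for $Y_s$ follows from $\eps Y_s=-Z_s(\Im P_s)Z_s^*$ and $\Im P_s=\eps(\Op(w)+\cO_0(|s|))$. Next, $[P,P^*]=-2\ii\eps[A,w]=-2\eps h\Op(\beta)$ exactly. By Lemma~\ref{lem:conj} and (C1),
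\[
[P_s,P_s^*]=-2\eps h\big(\Op(\beta)+\cO_1(|s|)\big).
\]
Since $\beta$ has order $2$, the identity $[Z_s,Z_s^*]=Z_sZ_s^*[P_s,P_s^*]Z_s^*Z_s$ gives \eqref{ZZ}. If $b<m$, then (C3) applies to $1+A$, and \eqref{ZA} follows from $P_s-A=\cO_1(\eps)$ and the resolvent identity.
\end{proof}

\subsection{From a small projection to small commutators}
Let $\Pi\ne0$ be a finite rank projection commuting with $L$. Let $\Pi_s$, $E_s$, $F_s$ be as in Lemma~\ref{lem:Theta}, with $K$ from \eqref{symbols}. Then $\Pi_s$ commutes with $Z_s$.

\begin{proposition}\label{prop:key}
Let $n_*>0$ and $h\le\delta\le s_0/2$. Suppose that
\begin{gather}
|\tr((E_s-F_s)J_s)|\le C_0\,\delta\, n_*,\qquad -2\delta\le s\le0,\label{hyp1}\\
\Theta(\Pi)\le\delta^2n_*/\hbar .\label{hyp2}
\end{gather}
Then there is $s\in[-2\delta,-\delta]$ such that
\begin{equation}\label{small}
\|[E_s,Y_s]\|_2^2\le(C_0+1)\,\delta\,\hbar\, n_*,\qquad \|[E_s,G]\|_2^2\le(C_0+1)\,\hbar\, n_* .
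\end{equation}
Condition \eqref{hyp1} always holds for $n_*=\rank\Pi$, with $C_0$ depending only on $V$.
\end{proposition}

\begin{proof}
Put $\varphi(s)=\hbar\,\Theta(\Pi_s)/(2n_*)$. By Lemma~\ref{lem:Theta}, $\varphi$ is non-negative and convex, and
\begin{equation}\label{phi2}
\varphi''(s)\ge(\hbar n_*)^{-1}\|[E_s,G]\|_2^2 .
\end{equation}
Moreover, $\varphi'(s)=n_*^{-1}\tr((E_s-F_s)G)$. We insert $G=(\eps h)^{-1}[Z_s,Z_s^*]-J_s$ and use \eqref{selfcomm}, \eqref{ReIm} and \eqref{hyp1}. This gives
\begin{equation}\label{phi1}
\varphi'(s)\ge2(\hbar n_*)^{-1}\|[E_s,Y_s]\|_2^2-C_0\delta,\qquad -2\delta\le s\le0 .
\end{equation}
By convexity and \eqref{hyp2},
\[
\varphi'(-\delta)\le\frac{\varphi(0)-\varphi(-\delta)}{\delta}\le\delta .
\]
Hence $-C_0\delta\le\varphi'\le\delta$ on $[-2\delta,-\delta]$. By the mean value theorem, $\varphi''(s)\le C_0+1$ at some point of this interval. At that point \eqref{phi2} and \eqref{phi1} yield \eqref{small}. The last claim follows from $\|J_s\|\le C\delta$.
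\end{proof}

\section{Spectral projections for an imaginary part of lower degree}\label{sec:sub}

In this section $m/2-1<b<m$, so that $\eps\to0$ and $\hbar\to0$ as $R\to\infty$.

\subsection{Almost all Riesz projections}

\begin{theorem}\label{thm:most}
Let Assumption~\ref{asm} hold with $b<m$. For every $\eta>0$ there are $c,R_0>0$ with the following property. If $R\ge R_0$, then the eigenvalues satisfying
\begin{equation}\label{good}
|\la|\le R\qquad\text{and}\qquad\|Q_\la\|\le\exp(cR^\tau)
\end{equation}
have total algebraic multiplicity at most $\eta R^\nu$.
\end{theorem}

\begin{proof}
Fix a small $\delta>0$, to be chosen at the end, and put $c=\delta^2/4$. Let $R$ be so large that $\eps\le\delta$ and $N(R)\le\exp(cR^\tau)$.

If $|\la|\le R$, then the eigenvalue $t=(1+\la/R)^{-1}$ of $Z$ satisfies $\Re t\ge1/4$ and $|\Im t|\le\eps\|Y_0\|\le C\eps$. For an integer $l$, let $\Pi$ be the sum of those $Q_\la$ for which \eqref{good} holds and $l\eps\le\Re t<(l+1)\eps$. Let $n=n_l$ be its rank, and suppose that $n\geq1$. Then $\|\Pi\|\le\exp(2cR^\tau)$, so $\Theta(\Pi)\le\delta^2n/\hbar$ by \eqref{Theta.ub}. Proposition~\ref{prop:key} with $n_*=n$ provides a point $s$. We write $E=E_s$, $Y=Y_s$ and
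\[
M=\eps^{-1}(X_s-l\eps).
\]

\emph{Step 1: properties of $M$.} We apply Lemma~\ref{lem:Schur} to $Z_s=X_s+\ii\eps Y$ and a Schur basis of $\Ran E$. Together with \eqref{ReIm} and \eqref{small}, this gives
\begin{equation}\label{M1}
\|ME\|_2^2\le Cn,\qquad \|[E,M]\|_2^2=\|[E,Y]\|_2^2\le C\delta\hbar n,\qquad\|[E,G]\|_2^2\le C\hbar n .
\end{equation}
Since $[Z_s,Z_s^*]=2\ii\eps[Y,X_s]$, Lemma~\ref{lem:Zs} and (C1) give
\begin{equation}\label{M2}
[Y,M]=\frac{\hbar}{2\ii}(G+J_s),\qquad\|[G,M]\|\le C\hbar,\qquad\|[Y,G]\|\le Ch\le C\delta\hbar .
\end{equation}

\emph{Step 2: $G$ is small on $\Ran E$.} Put $\kappa=\delta^{1/4}$ and $U=e^{\ii\kappa M}$. For any bounded $T$ we have
\[
[T,U]=\ii\kappa\int_0^1e^{\ii\theta\kappa M}[T,M]e^{\ii(1-\theta)\kappa M}\,\dd\theta .
\]
For $T=E$ this gives $\|[E,U]\|_2\le\kappa\|[E,M]\|_2$, and hence $\|[E,GU]\|_2^2\le C\hbar n$. So Lemma~\ref{lem:unc} yields
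\begin{equation}\label{step2}
|\tr(E[Y,GU])|\le C\delta^{1/2}\hbar n .
\end{equation}
For $T=Y$ we use \eqref{M2} and its consequence $\|e^{\ii\theta\kappa M}Ge^{-\ii\theta\kappa M}-G\|\le C\kappa\hbar$. We obtain
\[
[Y,U]=\tfrac12\kappa\hbar\,(G+B)U,\qquad\|B\|\le C\kappa .
\]
Also $\|(U-I)E\|_2\le\kappa\|ME\|_2\le C\kappa n^{1/2}$. Therefore
\begin{align*}
\tr(E[Y,GU])&=\tr(E[Y,G]U)+\tfrac12\kappa\hbar\tr\big(EG(G+B)UE\big)\\
&=\tfrac12\kappa\hbar\|GE\|_2^2+\cO\big((\delta+\kappa^2)\hbar n\big).
\end{align*}
Comparison with \eqref{step2} shows that
\begin{equation}\label{GE}
\|GE\|_2^2\le C\delta^{1/4}n .
\end{equation}

\emph{Step 3: there is little room for such subspaces.} By \eqref{ZA} and \eqref{M1},
\[
\|((1+A)^{-1}-l\eps)E\|_2^2\le C\eps^2n .
\]
For a large constant $C_1$ put $r=C_1\delta^{1/8}$ and
\[
\chi=\one(|G|\le r),\qquad\chi_l=\one\big(|(1+A)^{-1}-l\eps|\le C_1\eps\big).
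\]
By \eqref{GE} and the last estimate, $\|\chi^\perp E\|_2$ and $\|\chi_l^\perp E\|_2$ are at most $\frac14n^{1/2}$. Hence $\|\chi_l\chi E\|_2\ge\frac12n^{1/2}$, and so
\[
n_l\le4\tr(\chi_l\chi).
\]
The right-hand side does not involve $s$. Only $l$ with $(l+1)\eps>1/4$ occur, and for large $R$ the corresponding $\chi_l$ add up to at most $(2C_1+1)\one(A\le4)$. Thus
\[
\sum_ln_l\le C\tr\big(\one(A\le4)\chi\big).
\]
Choose a polynomial $q$ with $\one_{[-r,r]}\le q\le2\cdot\one_{[-2r,2r]}+r$ on a fixed interval containing the spectrum of $G$ and the range of $g$. Then $\chi\le q(G)=\Op(q(g))+\cO_0(h)$, and (C4) gives
\[
\limsup_{R\to\infty}R^{-\nu}\sum_ln_l\le C\vol\{p_0^\infty\le4,\ |g^\infty|\le2r\}+Cr .
\]
The function $g^\infty$ vanishes only where $\xi\cdot\nabla W_b=0$, which is a null set. So the right-hand side is less than $\eta$ if $\delta$ is small enough.
\end{proof}

\subsection{Partial sums}
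Fix $\ell\ge0$; from now on constants may depend on $\ell$. A finite rank projection $\Pi$ commuting with $L$ is called a \emph{cut at $R$} if
\begin{equation}\label{cut}
\Pi Q_\la=Q_\la\ \text{ for }|\la|<R-\ell R^{\frac bm},\qquad \Pi Q_\la=0\ \text{ for }|\la|>R+\ell R^{\frac bm}.
\end{equation}
For example, $S_R$ is a cut at $R$. The spectrum lies in a region $|\Im\la|\le C(1+\Re\la)^{b/m}$, so for a suitable $\ell$ the sum of $Q_\la$ over $\Re\la\le R$ is a cut as well. We put
\[
E^0=\one(A\le1),\qquad n_*=\eps h^{-d}.
\]
The next lemma says that the range of a cut differs from that of $E^0$ in about $n_*$ directions only, whatever the norm of the cut. It is close in spirit to the Markus--Matsaev comparison theorems \cite{Mar88}.

\begin{lemma}\label{lem:layer}
Let $\Pi$ be a cut at $R$, let $|s|\le s_0$ and $B=\cO_0(1)$. Then
\begin{equation}\label{layer}
\|E_s-E^0\|_2^2\le Cn_*,\qquad|\tr((E_s-E^0)B)|\le Cn_*,
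\end{equation}
and the same holds with $F_s$ in place of $E_s$.
\end{lemma}

\begin{proof}
Put $T=Z_s^d$, $M=(1+A)^{-d}$ and $t_*=2^{-d}$, so that $E^0=\one(M\ge t_*)$. Let $n=\rank\Pi$. We list the root vectors of $P_s$ in triangular order, starting with those in $\Ran\Pi_s$ and continuing with those in $\ker\Pi_s$, and we orthonormalize them. By completeness we obtain an orthonormal basis $\{\phi_j\}$. It is a Schur sequence for $T$ with diagonal $t_j=(1+\la_j/R)^{-d}$, and $\phi_1,\dots,\phi_n$ span $\Ran E_s$.

By \eqref{ZA}, $T-M=\cO_{-d}(\eps)$. Since $M\ge0$, Lemma~\ref{lem:Schur} and (C2) give
\begin{equation}\label{quasi}
\|(M-|t_j|)\phi_j\|\le\|(M-t_j)\phi_j\|\le\alpha_j,\qquad\alpha_j\le C_1\eps,\qquad\sum_j\alpha_j^2\le C\eps^2h^{-d}.
\end{equation}
Put $r_j=\big||t_j|-t_*\big|$ and let $\eps\le u\le t_*/4$. Every $\phi_j$ with $r_j\le u$ has at least $3/4$ of its squared norm in the range of $\one(|M-t_*|\le u+2C_1\eps)$. Hence \eqref{window} implies
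\begin{equation}\label{count}
\#\{j:r_j\le u\}\le Cuh^{-d}.
\end{equation}

Eigenvalues with $|1+\la/R|\le2$ satisfy $|\Im\la|\le C\eps R$, because $\|\Im Z\|\le C\eps$. Thus \eqref{cut} shows that $|t_j|\ge t_*-C_2\eps$ for $j\le n$, and $|t_j|\le t_*+C_2\eps$ for $j>n$. Now
\[
\|E_s-E^0\|_2^2=\sum_{j\le n}\|(I-E^0)\phi_j\|^2+\sum_{j>n}\|E^0\phi_j\|^2 .
\]
Each term is at most $1$. If $r_j>C_2\eps$, then by \eqref{quasi} it is at most $\alpha_j^2/r_j^2$. The terms with $r_j>t_*/4$ therefore contribute at most $C\eps^2h^{-d}$. The others contribute at most $C\eps h^{-d}$, by \eqref{count} and summation over dyadic values of $r_j/\eps$. This proves the first estimate.

Let $D=E_s-E^0$. The two diagonal blocks of $D$ with respect to $E^0$ are semidefinite, and their trace norms add up to $\|D\|_2^2$. Hence
\[
|\tr(DB)|\le\|B\|\,\|D\|_2^2+\|D\|_2\,\|[E^0,B]\|_2 .
\]
Let $\psi_j$ be orthonormal eigenfunctions of $A$ with eigenvalues $\mu_j\le1$. Since $[A,B](1+A)^{-1}=\cO_0(h)$, we have $\|(A-\mu_j)B\psi_j\|=\|[A,B]\psi_j\|\le Ch\le C\eps$. By \eqref{window},
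\[
\|(I-E^0)BE^0\|_2^2\le C\sum_{\mu_j\le1}\min\Big\{1,\frac{\eps^2}{(1-\mu_j)^2}\Big\}\le Cn_* .
\]
The same holds for $B^*$, and the second estimate follows. For $F_s$, repeat the argument with $Z_s^*$ and $\Pi_s^*$.
\end{proof}

For $B=I$ the lemma and (C4) show that every cut at $R$ has rank
\[
(2\pi)^{-d}\vol\{p_0^\infty\le1\}\,R^\nu(1+o(1)).
\]
In particular, the number $\eta R^\nu$ in Theorem~\ref{thm:most} is an arbitrarily small proportion of $N(R)$.

\begin{theorem}\label{thm:cuts}
Let Assumption~\ref{asm} hold with $b<m$, and let $\ell\ge0$. There are $c,R_0>0$ such that for all $R\ge R_0$ every cut $\Pi$ at $R$ satisfies
\[
\|\Pi\|\ge\exp(cR^\tau).
\]
In particular, $\|S_R\|\ge\exp(cR^\tau)$ for all $R\ge R_0$.
\end{theorem}

\begin{proof}
Fix $\delta\in(0,s_0/2]$, and suppose that there are cuts $\Pi$ at arbitrarily large $R$ with $\Theta(\Pi)\le\delta^2n_*/\hbar$. Lemma~\ref{lem:layer} with $B=J_s/\delta$ shows that \eqref{hyp1} holds with $C_0$ independent of $\delta$. Since $\hbar n_*=h^{1-d}$, Proposition~\ref{prop:key} and Lemma~\ref{lem:unc} give a point $s\in[-2\delta,-\delta]$ with
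\[
|\tr(E_s[Y_s,G])|\le C\delta^{1/2}h^{1-d}.
\]
By \eqref{Zs} and (C1), $[Y_s,G]=-\ii h\Op(\{y,g\})+\cO_0(h\delta)$. As $\rank E_s\le Ch^{-d}$, we get
\[
|\tr(E_s\Op(\{y,g\}))|\le C\delta^{1/2}h^{-d}.
\]
By Lemma~\ref{lem:layer}, we may replace $E_s$ by $E^0$ at the cost of $Cn_*=o(h^{-d})$. Letting $R\to\infty$ and using (C4), we arrive at
\begin{equation}\label{flux}
\Big|\int_\Omega\{y^\infty,g^\infty\}\,\dd x\,\dd\xi\Big|\le C\delta^{1/2},\qquad\Omega=\{p_0^\infty\le1\}.
\end{equation}
By the divergence theorem, the integral of a Poisson bracket over $\Omega$ depends only on the boundary values of the two functions. On $\partial\Omega$ we have $z^\infty=1/2$, so $y^\infty=-W_b/4$ and $g^\infty=-\xi\cdot\nabla W_b/4$. By \eqref{bracket}, the integral in \eqref{flux} equals
\[
-\frac1{16}\int_\Omega|\nabla W_b|^2\,\dd x\,\dd\xi\ne0 .
\]
So \eqref{flux} fails for some $\delta=\delta_0>0$. Hence $\Theta(\Pi)>\delta_0^2n_*/\hbar$ for all cuts at all large $R$.

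On the other hand, \eqref{Theta.ub} and \eqref{layer} give $\Theta(\Pi)\le Cn_*(1+2\log\|\Pi\|)$. Since $1/\hbar=R^\tau$, the claim follows.
\end{proof}

\subsection{Absence of basis property and Abel summation}

\begin{corollary}\label{cor:basis}
Let Assumption~\ref{asm} hold with $b<m$, and let $c$ be as in Theorem~\ref{thm:cuts}.
\begin{enumerate}[\upshape (i)]
\item No sequence of root vectors of $L$ is a Schauder basis of $L^2(\R^d)$, and $L$ is not similar to a normal operator.
\item Let $\Pi_k$ be cuts at $R_k\to\infty$. Then $\limsup_k\exp(-\frac c2R_k^\tau)\|\Pi_kf\|=\infty$ for all $f$ in a dense $G_\delta$ subset of $L^2(\R^d)$.
\item Let $0<\alpha<1$. For all $t>0$ and all cuts $\Pi$ at large $R$,
\[
\|\exp(-t(1+L)^\alpha)\Pi\|\ge\exp(cR^\tau-C_\alpha tR^\alpha).
\]
Thus for $\alpha<\tau$ the Abel means of order $\alpha$ diverge for a generic $f$, for any given $t>0$ and any sequence of cuts.
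\end{enumerate}
\end{corollary}

\begin{proof}
(i) The rank one coordinate projections of a Schauder basis are uniformly bounded. If the basis consists of root vectors, then $S_R$ is the sum of $N(R)$ of them. Hence $\|S_R\|\le CR^\nu$, contrary to Theorem~\ref{thm:cuts}. Similarity to a normal operator would give $\|S_R\|\le C$.

(ii) This is the uniform boundedness principle.

(iii) Let $M$ be the restriction of $P$ to $\Ran\Pi$, a space of dimension $n\le CR^\nu$. In a Schur basis, the diagonal entries of $M$ have modulus at most $2$, and the part of $M$ above the diagonal coincides with that of $M-M^*$. The operator $M-M^*$ is the compression of $2\ii\eps\Op(w)$. Since $\Op(w)Z=\cO_0(1)$, its norm is at most $C\eps(1+\|M\|)$. Triangular truncation of $n\times n$ matrices has norm at most $C\log 2n$, see \cite{KP70}, and $\eps\log2n\to0$. Therefore $\|M\|\le3$ for large $R$.

The restriction $B=1+RM$ of $1+L$ is thus accretive with $\|B\|\le4R$. From
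\[
B^\alpha=\frac{\sin\pi\alpha}{\pi}\int_0^\infty u^{\alpha-1}B(u+B)^{-1}\,\dd u,\qquad\|B(u+B)^{-1}\|\le\min\{1,4R/u\},
\]
we get $\|B^\alpha\|\le C_\alpha R^\alpha$. Now use $\Pi=e^{tB^\alpha}e^{-tB^\alpha}\Pi$ and Theorem~\ref{thm:cuts}.
\end{proof}

\begin{remark}
For $d=1$, Abel summation with brackets of order slightly larger than $\tau$ converges, see \cite{Agr94} and \cite[Sec.~5.4]{MS26a}. So in that case $\tau$ is exactly the critical order of summation.
\end{remark}

\section{Imaginary part of the highest degree}\label{sec:top}

Now let $b=m$, so that $\eps=1$, $\hbar=h$ and $\tau=\frac12+\frac1m$. There is no self-adjoint operator to compare with. Instead we show that a projection of subexponential norm must concentrate, after the deformation, on the critical points of $W_m$.

\subsection{General invariant subspaces}

\begin{theorem}\label{thm:top}
Let Assumption~\ref{asm} hold with $b=m$, and let $\eta>0$. There are $c,R_0>0$ with the following property. Let $R\ge R_0$, and let $\Pi$ be a projection of finite rank $n\ge1$ commuting with $L$. Suppose that the eigenvalues $\la_1,\dots,\la_n$ of $L$ on $\Ran\Pi$ satisfy $|\la_j|\le R$, and that
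\[
\text{\upshape (a)}\quad\frac1n\sum_{j=1}^n|\Im\la_j|\ge\eta R\qquad\text{or}\qquad\text{\upshape (b)}\quad n\ge\eta R^\nu .
\]
Then $\|\Pi\|\ge\exp(cR^\tau)$.
\end{theorem}

\begin{proof}
Otherwise there is a sequence of such projections with $R\to\infty$ and $h\log\|\Pi\|\to0$, and we may assume that the same alternative holds for all of them. Put
\[
\delta=\max\{h,(2h\log\|\Pi\|)^{1/2}\},
\]
so that $\delta\to0$. By \eqref{Theta.ub}, Proposition~\ref{prop:key} applies with $n_*=n$. With \eqref{ReIm} it gives $s\in[-2\delta,-\delta]$ such that $E=E_s$ satisfies
\begin{equation}\label{top.small}
\|[E,X_s]\|_2^2=\|[E,Y_s]\|_2^2\le C\delta hn,\qquad\|[E,G]\|_2^2\le Chn .
\end{equation}

\emph{Step 1: a limit measure.} Let $\psi_\rho$, $\rho\in\R^{2d}$, be the normalized Gaussian coherent states. Then
\[
\dd\mu_R=(2\pi h)^{-d}n^{-1}\|E\psi_\rho\|^2\,\dd\rho
\]
is a probability measure. The Weyl and anti-Wick quantizations of a symbol $f$ of order $0$ differ by $\cO_0(h)$. Hence
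\begin{equation}\label{Husimi}
n^{-1}\tr(E\Op(f))=\int f\,\dd\mu_R+\cO(h).
\end{equation}
Along a subsequence, $\mu_R$ converges vaguely to a measure $\mu$ of mass at most $1$. If $f$ has negative order and converges locally uniformly to $f^\infty$, then \eqref{Husimi} tends to $\int f^\infty\dd\mu$.

By Lemma~\ref{lem:conj},
\[
\tr(AE)\le\Re\tr(P_sE)+Cn=R^{-1}\sum_j\Re\la_j+Cn\le Cn .
\]
The operator $A$ is the sum of a non-negative function of $hD$ and a non-negative function of $x$. Multiplying these two functions by smooth cut-offs with values in $[0,1]$ decreases $A$ and produces a non-negative symbol of order $0$. We apply \eqref{Husimi} to it, pass to the limit, and remove the cut-offs. This gives
\begin{equation}\label{moment}
\int p_0^\infty\,\dd\mu\le C .
\end{equation}
In the rest of the proof all symbols are the limiting ones, and we omit the superscript $\infty$.

\emph{Step 2: an invariance property of $\mu$.} Let $f_1$ be a polynomial in $(\Re z,\Im z)$, and let $f_2$ be a polynomial in $(\Re z,\Im z,g)$. Substitute $X_s,Y_s,G$ for these variables, in any fixed order, and call the resulting operators $B_1,B_2$. By \eqref{top.small} and the Leibniz rule,
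\[
\|[E,B_1]\|_2^2\le C_{f_1}\delta hn,\qquad\|[E,B_2]\|_2^2\le C_{f_2}hn .
\]
So $\tr(E[B_1,B_2])=o(hn)$ by Lemma~\ref{lem:unc}. The bracket $\{f_1,f_2\}$ has negative order. Thus \eqref{Zs}, (C1) and Step~1 give
\begin{equation}\label{inv}
\int\{f_1,f_2\}\,\dd\mu=0 .
\end{equation}
The functions $\Re z$, $\Im z$, $g$ and their mutual brackets are bounded. By polynomial approximation, \eqref{inv} therefore holds for all $C^1$ functions $f_1$ of $(\Re z,\Im z)$ and $f_2$ of $(\Re z,\Im z,g)$.

\emph{Step 3: $\mu$ is carried by the set where $\nabla W_m=0$.} Let $\chi\in C_0^\infty(\R)$ take values in $[0,1]$ and equal $1$ on $[-1,1]$. For $r\ge1$ we take
\[
f_2=\chi(p_0/r)\,\chi(w/r)\arctan\beta .
\]
For $f_1$ we take a smooth compactly supported function of $p$ which equals $w$ near the support of $f_2$. These choices are admissible, since $p=1/z-1$, $\beta=-g/(2|z|^4)$, and both functions vanish for small $z$. We have $\{w,\beta\}=-2|\nabla W_m|^2$ and $\{w,p_0\}=-\beta$. So \eqref{inv} reads
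\[
\int\frac{2|\nabla W_m|^2}{1+\beta^2}\,\chi\Big(\frac{p_0}r\Big)\chi\Big(\frac wr\Big)\dd\mu
=-\frac1r\int\beta\arctan\beta\ \chi'\Big(\frac{p_0}r\Big)\chi\Big(\frac wr\Big)\dd\mu .
\]
On the support of the right integrand we have $p_0\ge r$ and $\omega\le C|1+p|\le Cr$. In particular $|\beta|\le C\omega^{3/2}\le Cr^{3/2}$ there. By \eqref{moment}, the right-hand side is $\cO(r^{-1/2})$. Letting $r\to\infty$, we see that $\nabla W_m=0$ holds $\mu$-almost everywhere.

\emph{Step 4: conclusion.} Take a Schur basis $\{\phi_j\}$ of $\Ran E$ for $Z_s$, with diagonal $t_j=(1+\la_j/R)^{-1}$. Then $\Re t_j\ge1/4$ and $|\Im t_j|\ge|\Im\la_j|/(4R)$.

Suppose that (a) holds. By Euler's identity, $W_m=0$ wherever $\nabla W_m=0$. Hence $y=0$ holds $\mu$-almost everywhere, and $n^{-1}\|Y_sE\|_2^2\to\int y^2\dd\mu=0$. This contradicts
\[
\frac\eta4\le\frac1n\sum_j|\Im t_j|=\frac1n\sum_j|\langle Y_s\phi_j,\phi_j\rangle|\le n^{-1/2}\|Y_sE\|_2 .
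\]

Suppose that (b) holds. Then the densities of $\mu_R$ are bounded by $1/\eta$, so $\mu$ is absolutely continuous. Since $\{\nabla W_m=0\}$ is a null set, $\mu=0$. This contradicts
\[
\frac14\le\frac1n\sum_j\Re t_j=\frac1n\tr(EX_s)\to\int\Re z\,\dd\mu .\qedhere
\]
\end{proof}

\subsection{Riesz projections and partial sums}
To use (b) we need enough eigenvalues. They are guaranteed by the condition
\begin{equation}\label{generic}
\int_{\mathbb S^{d-1}}V_m(\theta)^{-d/m}\,\dd\theta\ne0,
\end{equation}
where the principal branch is taken. Since $|\arg V_m|\le\pi/2$, it holds whenever $d<m$. It also holds if $\arg V_m$ is constant. The integral depends analytically on $V_m$ in the convex set where $\Re V_m>0$ on the sphere, so \eqref{generic} is generic there. The next lemma follows an argument of M.~S.~Agranovich and A.~S.~Markus \cite{AM89}.

\begin{lemma}\label{lem:count}
If \eqref{generic} holds, then $N(R)\ge cR^\nu$ for all large $R$.
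\end{lemma}

\begin{proof}
By Lidskii's theorem and the trace formula for Weyl operators,
\[
(2\pi)^dR^{-\nu}\sum_j(1+\la_j/R)^{-2d}=(2\pi h)^d\tr Z^{2d}\to\int(1+|\xi|^2+V_m(x))^{-2d}\,\dd x\,\dd\xi ,
\]
where the sum is over all eigenvalues with multiplicities. Use polar coordinates in $x$. By scaling and analytic continuation in the value $V_m(\theta)$, the limit is a positive multiple of the integral in \eqref{generic}. Each term of the sum has modulus at most $1$. By \eqref{N.ub}, the terms with $|\la_j|>rR$ contribute at most $Cr^{\nu-2d}R^\nu$ to the sum. Since $\nu\le d$, a large fixed $r$ gives $N(rR)\ge cR^\nu$.
\end{proof}

\begin{corollary}\label{cor:top}
Let Assumption~\ref{asm} hold with $b=m$.
\begin{enumerate}[\upshape (i)]
\item For every $\eta>0$ there is $c>0$ such that $\|Q_\la\|\ge\exp(c|\la|^\tau)$ for all large eigenvalues with $|\Im\la|\ge\eta|\la|$.
\item If $W_m>0$ on $\R^d\setminus\{0\}$, then there is $c>0$ such that $\|Q_\la\|\ge\exp(c|\la|^\tau)$ for all large eigenvalues.
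\item The conclusion of Theorem~\ref{thm:most} holds.
\item If \eqref{generic} holds, then $\|S_R\|\ge\exp(cR^\tau)$ for some $c>0$ and all large $R$. In particular, no sequence of root vectors is a Schauder basis.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Apply Theorem~\ref{thm:top}(a) with $\Pi=Q_\la$ and $R=|\la|$.

(ii) For small complex $\theta$, the operators $-e^{-2\theta}\Delta+V(e^\theta x)$ on $\Dom L$ form a holomorphic family of type (A) with compact resolvents. They are unitarily equivalent for real $\theta$, so their spectrum does not depend on $\theta$. Take $\theta=-\ii\vartheta$ with a small $\vartheta>0$. Then $e^{2\ii\vartheta}$ and the values of $e^{-\ii m\vartheta}V_m$ lie in a closed sector inside the open first quadrant. Hence the numerical range lies in a translate of a slightly larger sector. All large eigenvalues therefore satisfy $\Im\la\ge\eta|\la|$ with some $\eta>0$, and (i) applies.

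(iii) Let $c_1$ be the constant of Theorem~\ref{thm:top}, and put $c=c_1/2$. By \eqref{N.ub}, the sum of all $Q_\la$ satisfying \eqref{good} has norm less than $\exp(c_1R^\tau)$ for large $R$. By Theorem~\ref{thm:top}(b), its rank is less than $\eta R^\nu$.

(iv) Combine Lemma~\ref{lem:count} with Theorem~\ref{thm:top}(b), and argue as in Corollary~\ref{cor:basis}(i).
\end{proof}

\section{Further remarks}\label{sec:rem}

\subsection{Sharpness}\label{ssec:sharp}
Consider $V=x_1^2+2x_2^2+\ii x_1$ on $\R^2$, for which $\tau=1/2$. The eigenvalues
\[
\la_{jk}=2j-\tfrac34+\sqrt2\,(2k-1),\qquad j,k\in\N,
\]
are simple. The norm of $Q_{\la_{jk}}$ does not depend on $k$, and its logarithm is $\sqrt{2j}\,(1+o(1))$ as $j\to\infty$, see \cite[Thm.~2.6]{MSV17}. So the order $\tau$ in Theorems~\ref{thm:most} and \ref{thm:cuts} is attained. Moreover, infinitely many eigenvalues have bounded projections, and the constant $c$ in Theorem~\ref{thm:most} must depend on $\eta$. In the same way, $V=\ii x_1^2+x_2^2$ shows that the condition $|\Im\la|\ge\eta|\la|$ in \eqref{every} cannot be dropped.

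For even $m$ and $V=\ii(x_1^m+\dots+x_d^m)$, the one-dimensional asymptotics of \cite{Hen14a} give $\|Q_\la\|\le\exp(C|\la|^\tau)$. Thus the order in Corollary~\ref{cor:top} is sharp in every dimension.

We do not prove upper bounds for general $V$. \emph{We conjecture that $\log\|S_R\|=\cO(R^\tau)$ along some sequence $R\to\infty$ whenever $m/2-1<b<m$.}

\subsection{The threshold $b=m/2-1$}
Let $m$ be even and $V=x_1^m+\dots+x_d^m+\ii x_1^b$ with $b<m/2-1$. By \cite[Thm.~6.4]{MS19} and tensor products, the root vectors contain a Riesz basis, so $\|S_R\|$ is bounded. For $b=m/2-1$ and $d=1$ there is a Riesz basis with brackets \cite{Agr94}. Hence the condition on $b$ in Assumption~\ref{asm} cannot be weakened. For non-separable potentials with $b\le m/2-1$ our method gives no information, because $\hbar$ does not tend to zero.

\subsection{Other groupings and other potentials}
Corollary~\ref{cor:basis} excludes bases of root vectors in any order, and bases with brackets which follow the order of the eigenvalues in the sense of \eqref{cut}. Groupings that interleave distant eigenvalues are not covered.

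Analyticity of the potential is used in Lemma~\ref{lem:conj}. \emph{We expect that for smooth potentials with the same behavior at infinity, $\|S_R\|$ grows faster than any power of $R$.}

\appendix

\section{Proof of Lemma~\ref{lem:conj}}\label{app}

For a function $f(\rho)=\int e^{\ii v\cdot\rho}\widehat f(v)\,\dd v$ on $\R^{2d}$ we put
\[
|f|_r=\int e^{r|v|}\,|\widehat f(v)|\,\dd v .
\]
For $r>0$ this norm bounds every derivative of $f$ uniformly on $\R^{2d}$. Let $\cD f$ be the Weyl symbol of $h^{-1}[G,\Op(f)]$, and put $f_0=\cD p$.

\subsection{Estimates of $g$ and $f_0$}
We show that there are $r,C>0$, independent of $R$, such that
\begin{equation}\label{A1}
|g|_{2r}+|f_0|_{2r}\le C .
\end{equation}
For $\zeta\in\R^{2d}$ with $|\zeta|\le1$ we have $|p(\rho+\ii\zeta)-p(\rho)|\le C|\zeta|\,\omega(\rho)$. The same holds for the polynomial $p_0-\ii\eps w$. Hence there is $r_1>0$ such that $|1+p_0\pm\ii\eps w|\ge c\,\omega(\rho)$ at all points $\rho+\ii\zeta$ with $|\zeta|\le r_1$.

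Let $\Sigma^k$ be the class of functions which are holomorphic near this tube and satisfy there, uniformly in $R$,
\[
|\partial_x^\alpha\partial_\xi^{\alpha'}f(\rho+\ii\zeta)|\le C_{\alpha\alpha'}\,\omega(\rho)^{k-\frac{|\alpha|}m-\frac{|\alpha'|}2}.
\]
Then $p_0,w\in\Sigma^1$, $\beta\in\Sigma^2$ and $(1+p_0\pm\ii\eps w)^{-1}\in\Sigma^{-1}$. Therefore $g\in\Sigma^{-2}$. Since $p$ is a polynomial, $f_0$ is a finite linear combination, with bounded coefficients, of products of a derivative of $g$ and a derivative of $p$. So $f_0\in\Sigma^{-1}$.

Let $f\in\Sigma^{-1}$ and $f_\zeta=f(\cdot+\ii\zeta)$. We decompose $f_\zeta$ by a dyadic partition of unity adapted to the dilations $(x,\xi)\mapsto(2^{j/m}x,2^{j/2}\xi)$, $j\ge0$. After the $j$-th dilation, the $j$-th piece is supported in a fixed ball and all its derivatives are $\cO(2^{-j})$. The norm $|\cdot|_0$ is invariant under dilations, so $|f_\zeta|_0\le C\sum_j2^{-j}$. By Cauchy's theorem, $\widehat{f_\zeta}(v)=e^{-\zeta\cdot v}\widehat f(v)$. Letting $\zeta$ run through the vectors of length $r_1$ along the coordinate axes, we obtain \eqref{A1} with $2r=r_1/\sqrt{2d}$.

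\subsection{Convergence of the Lie series}
The commutator of $\Op(e^{\ii v'\cdot\rho})$ and $\Op(e^{\ii v''\cdot\rho})$ is a scalar multiple of $\Op(e^{\ii(v'+v'')\cdot\rho})$. The scalar has modulus $2|\sin(h\varsigma(v',v'')/2)|\le h|v'||v''|$, where $\varsigma$ is the symplectic form. Hence
\[
|\widehat{\cD f}(v)|\le\int|v'|\,|\widehat g(v')|\,|v-v'|\,|\widehat f(v-v')|\,\dd v' .
\]
By \eqref{A1}, it follows that $|\cD f|_{r''}\le C(r'-r'')^{-1}|f|_{r'}$ for $0<r''<r'\le r$. Applying this $k$ times with steps $r/(2k)$, we get
\begin{equation}\label{A2}
|\cD^kf_0|_{r/2}\le C^{k+1}k!,\qquad k=0,1,\dots
\end{equation}

On the Schwartz space, which is a core for $P$, we have $[K,P]=\eps\Op(f_0)$, and the right-hand side is bounded. So $K$ is a bounded operator on $\Dom P$ with the graph norm. Thus $e^{sK}$ preserves $\Dom P$, and
\[
P_s-P=\eps\int_0^se^{tK}\Op(f_0)e^{-tK}\,\dd t=\sum_{k=0}^\infty\frac{(\eps s)^{k+1}}{(k+1)!}\Op(\cD^kf_0).
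\]
By \eqref{A2} and $\eps\le1$, for $|s|\le s_0:=1/(2C)$ the series of symbols converges in $|\cdot|_{r/2}$, and its sum has norm $\cO(\eps|s|)$. Hence $P_s-P=\cO_0(\eps|s|)$. \qed

\end{document}
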